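\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand\ten{\otimes}
\newcommand\by{\times}
\newcommand\co{\colon\thinspace}
\newcommand\half{\tfrac{1}{2}}
\newcommand\Q{\mathbb{Q}}
\renewcommand\H{\mathrm{H}}
\newcommand\cB{\mathcal{B}}
\newcommand\cE{\mathcal{E}}
\newcommand\cN{\mathcal{N}}
\newcommand\cW{\mathcal{W}}
\newcommand\HHom{\underline{\mathrm{Hom}}}
\newcommand\cHom{\mathcal{H}\!\mathit{om}}
\newcommand\hatHom{\widehat{\mathrm{Hom}}}
\newcommand\hatTot{\widehat{\mathrm{Tot}}\,}
\newcommand\Tot{\mathrm{Tot}\,}
\newcommand\DR{\mathrm{DR}}
\newcommand\Pol{\widehat{\mathrm{Pol}}{}^{nc}}
\newcommand\cyc{\mathrm{cyc}}
\newcommand\Cyc{\mathrm{Cyc}}
\newcommand\tr{\mathrm{tr}}
\newcommand\nondeg{\mathrm{nondeg}}
\newcommand\rig{\mathrm{rig}}
\newcommand\BiSp{\mathrm{BiSp}}
\newcommand\PreBiSp{\mathrm{PreBiSp}}
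\newcommand\DP{\mathcal{DP}}
\newcommand\DComp{\mathcal{D}\mathrm{Comp}}
\DeclareMathOperator*{\holim}{holim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{abstract}
We give a short proof of Pridham's theorem that $n$-shifted bisymplectic structures are equivalent to non-degenerate $n$-shifted double Poisson structures, both on differential graded associative algebras and on homogeneous derived non-commutative prestacks with perfect cotangent complexes. In place of obstruction theory, we show that once the quadratic terms are fixed, the double Jacobi identity and the compatibility condition together amount to a single explicit recursion.
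\end{abstract}

\title[Shifted bisymplectic and double Poisson structures compared]{A direct comparison of shifted bisymplectic and double Poisson structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

On a smooth associative algebra, a bisymplectic form in the sense of \cite{CBEG} can be inverted to give a double Poisson bracket, with closure of the form corresponding to the double Jacobi identity \cite[Appendix A]{VdB}. For differential graded associative algebras (DGAAs), forms and brackets acquire infinitely many higher terms, and their leading terms are only invertible up to homotopy. Pridham proved in \cite[Corollary 2.38 and Theorem 2.53]{NCpoisson} that the correspondence survives: for any homogeneous derived non-commutative (NC) prestack $F$ with perfect cotangent complexes, there are natural weak equivalences
\[
\BiSp(F,n)\leftarrow \DComp(F,n)^{\nondeg}\to \DP(F,n)^{\nondeg}
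\]
relating $n$-shifted bisymplectic structures to non-degenerate $n$-shifted double Poisson structures. The purpose of this paper is to give a simpler proof of the same statement (Theorems \ref{affthm} and \ref{mainthm}).

Over a DGAA, a point of the middle space consists of a closed form $\omega=\sum_{p\ge2}\omega_p$ and cyclic polyvectors $\pi=\sum_{p\ge 2}\pi_p$ and $h=\sum_{p\ge2}h_p$ for which
\[
\kappa:=\delta\pi+\half[\pi,\pi]
\quad\text{and}\quad
e:=\mu(\omega,\pi)-\sum_p(p-1)\pi_p-\delta h-[\pi,h]
\]
both vanish, where $\mu$ denotes contraction. For fixed $\pi$ the conditions are linear, so the difficulty lies in solving for $(\pi,h)$ when $\omega$ is given. This is done in \cite{NCpoisson} by adapting the commutative argument of \cite{poisson}, which builds towers of obstructions for all three spaces and compares their long exact sequences of homotopy groups. For the closely related comparison between Calabi--Yau and pre-Calabi--Yau structures, early versions of \cite{Yeung} also use obstruction theory, while \cite{KTV} solves an iterated lifting problem for ribbon quivers.

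Our observation is that the equations can simply be solved. A homotopy from $\omega_2\pi_2$ to the identity determines an operator $S$ on polyvectors, and the two equations $\kappa=0$ and $e=0$ turn out to be equivalent to the one equation
\[
e=S\kappa .
\]
After the substitution $h_p=u_p+S\pi_p$ for $p\ge3$, this expresses $\pi_p$ in terms of $\omega$, $u$, $h_2$ and $\pi_2,\ldots,\pi_{p-1}$. Solutions with given quadratic terms are therefore in \emph{bijection} with the elements $u$ of a vector space. The quadratic terms themselves are handled by one step of Newton's iteration. As a result, both projections are trivial Kan fibrations in the affine case, and no homotopy groups have to be calculated.

Several ingredients are due to others. The compatibility equation comes from \cite{poisson,NCpoisson}, where it generalises the Legendre transformation of \cite{KV}. Those two papers are also the source of the identity \eqref{chaineq}, of the linear half of Theorem \ref{affthm}, and of the cancellation $p-(p-1)=1$ behind Lemma \ref{Slemma}, which they use to compute obstruction groups. Solving a modified equation by recursion and then recovering flatness from a Bianchi identity is a device familiar from Kuranishi theory \cite{Kuranishi,Getzler,Bandiera} and from \cite{Fedosov}. Our notation for tensors is close to the disc calculus of \cite{Yeung,KTV}. What we add is the reduction to $e=S\kappa$, with the resulting parametrisation (Proposition \ref{recprop}), and the direct treatment of the quadratic terms (Proposition \ref{quadprop}).

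From \cite{NCpoisson} we assume only the constructions needed to state the theorem. These are the Schouten calculus of \cite{VdB}, in which the three spaces are defined, and the \'etale functoriality by which they are extended to prestacks. Every step of the comparison is proved here.

\smallskip
Section \ref{setupsn} writes down the equations and interprets non-degeneracy as invertibility. Section \ref{compsn} solves the equations. Section \ref{stacksn} extends the result to prestacks, which needs just one more lemma.

\subsubsection*{Notation}

We fix an integer $n$ and a commutative differential graded algebra (CDGA) $R$ over $\Q$. Tensor products of $R$-modules are over $R$. Degrees are cohomological, and all signs follow the Koszul rule. Shifts $X[k]=X\ten_{\Q}\Q[k]$ are taken on the right, so they introduce no signs in differentials or in operators acting from the left.

For a finite simplicial set $K$, we write $\Omega(K)$ for its CDGA of rational polynomial de Rham forms. By \cite{BG}, this has cohomology $\H^*(K,\Q)$, and restriction to any simplicial subset is surjective. Thus the ideal of forms on $\Delta^k$ vanishing on a horn is acyclic, while the ideal of forms vanishing on $\partial\Delta^k$ has cohomology only in degree $k$. We use freely that a complete filtered complex with acyclic graded pieces is acyclic.

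\tableofcontents

\section{Compatible pairs on derived NC affines}\label{setupsn}

Until \S\ref{stacksn}, $A$ is a cofibrant $R$-DGAA for which $\Omega^1_A=\ker(A\ten A\to A)$ is perfect over $E:=A\ten A^{\mathrm{opp}}$. We set
\[
M:=\Omega^1_A[-1],\qquad \ell:=\Q[n+2],
\]
so the universal derivation $d\co A\to M$ has degree $1$ and anticommutes with the structural differential $\delta$. Since $A$ is a retract of an algebra built by successively adjoining free generators $x$, the $E$-module $M$ is a retract of one built from free generators $dx$, and so is cofibrant.

\subsection{Forms and polyvectors}

\begin{definition}\label{tensordef}
Mark $p\ge2$ points, called \emph{legs}, on an oriented circle, and let $\{A^{\ten p}\}$ be the tensor product of one copy of $A$ for each arc. Each leg gives this a bimodule structure, with $A$ acting on the left of the following arc and on the right of the preceding arc. Given a division of the legs into $i$ inputs and $j$ outputs, a \emph{tensor} is an element of
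\[
\HHom_{E^{\ten i}}\bigl((M\ten\ell)^{\ten i},\ \{A^{\ten p}\}\ten_{E^{\ten j}}M^{\ten j}\ten\ell\bigr).
\]
We \emph{glue} an output of a tensor $x$ into an input of a tensor $y$ by evaluating $y$ on that copy of $M$, together with the factor $\ell$ of $x$. The circles are joined by the isomorphism $\{A^{\ten p}\}\ten_E\{A^{\ten r}\}\cong\{A^{\ten(p+r-2)}\}$.
\end{definition}

Because $\HHom(M\ten\ell,X\ten\ell)=\HHom(M,X)$, gluing just applies a map out of $M$ to one tensor factor. It is therefore a chain map of degree $0$ in $x\ten y$, and the result of several gluings along a tree does not depend on their order.

For tensors with two legs, we write $xy$ for the result of gluing the second leg of $x$ to the first leg of $y$, and $x^t$ for the rotation of $x$. This product is associative, with $(xy)^t=\pm y^tx^t$. We denote by $\cW$, $\cE$ and $\cB$ the complexes of tensors of types (output, output), (output, input) and (input, input). Then $\cE=\HHom_E(M,M)$, and its identity $1$ is a unit for gluing.

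\begin{definition}
Let $V_p$ (resp.\ $P_p$) be the complex of rotation-invariant tensors with $p$ legs, all of them outputs (resp.\ inputs). We call $p$ the \emph{weight}, and set
\[
V:=\prod_{p\ge2}V_p,\qquad P:=\prod_{p\ge2}P_p,
\]
with $F^p$ denoting the terms of weight at least $p$. Let $\sigma$ be the operator which multiplies $P_p$ by $p-1$.
\end{definition}

In the notation of \cite{NCpoisson}, we have $P=F^2\Pol_{\cyc}(A,n)[n+2]$. The de Rham algebra is $\DR(A)=\prod_{p\ge0}M^{\ten_Ap}$, with differential $D=\delta+d$, and $\DR_{\cyc}(A)$ is its quotient by commutators in each weight. The sum $\Cyc$ over all rotations identifies $F^2\DR_{\cyc}(A)[n+2]$ with $V$, so $D$ acts on $V$.

Replacing the circle with an interval gives the DGAA of non-commutative polyvectors
\[
\cN:=\Pol(A,n)=\prod_{p\ge0}\HHom_{E^{\ten p}}\bigl((M\ten\ell)^{\ten p},A^{\ten(p+1)}\bigr),
\]
whose product is concatenation. Joining the ends of the interval and applying $\Cyc$ defines a chain map $\tr\co F^2\cN[n+2]\to P$ which kills commutators.

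Double Poisson structures and compatible pairs are defined in terms of the Schouten calculus of \cite[\S\S 2.4, 3.2 and 4.1]{VdB}, in the graded form of \cite[\S2.1]{NCpoisson}. This consists of the following structure.
\begin{enumerate}
\item[(S1)] There is a bracket making $P[-1]$ a differential graded Lie algebra (DGLA), with $[P_i,P_j]\subset P_{i+j-1}$. In particular, $\sigma$ is a derivation of the bracket.
\item[(S2)] This DGLA acts on the DGAA $\cN$ by continuous derivations. For $\phi\in P$ and $f\in A$, the element $\phi\cdot f$ is given by feeding $df$ into an input of $\phi$ and cutting the circle there.
\item[(S3)] The trace is equivariant: $\tr(\phi\cdot y)=[\phi,\tr\, y]$.
\end{enumerate}
Beware that with our grading the bracket on $P$ has degree $1$, so both bisymplectic and double Poisson structures will have degree $0$.

\subsection{The compatibility equations}

If $C$ is a CDGA over $\Q$, or a dg ideal in one, we write $P_C:=\prod_p(P_p\ten_{\Q}C)$, and similarly for the other complexes above. All operations extend multilinearly, and $\delta$ is understood to include the differential of $C$.

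\begin{definition}
For $\pi\in P_C^0$, let $\mu_\pi\co\DR(A)_C\to\cN_C$ be the continuous homomorphism of graded $C$-algebras with $f\mapsto f$ and $df\mapsto\pi\cdot f$ for $f \in A$. For $b\in P_C$, let $\nu_{\pi,b}$ be the derivation along $\mu_\pi$ with $f\mapsto0$ and $df\mapsto b\cdot f$. Composing with $\tr$ gives maps
\[
\mu(-,\pi),\ \nu(-,\pi,b)\co V_C\to P_C .
\]
\end{definition}

Thus $\mu(\omega,\pi+\epsilon b)=\mu(\omega,\pi)+\epsilon\,\nu(\omega,\pi,b)$ for a square-zero variable $\epsilon$ of degree $-\deg b$. An invariant tensor $\omega_r$ of weight $r$ equals $\Cyc(\omega_r/r)$, so (S2) gives
\begin{equation}\label{glueeq}
\mu(\omega_r,\pi)=\tfrac1r\,\Cyc\bigl(\omega_r\text{ with a copy of $\pi$ glued to each output}\bigr).
\end{equation}
The term involving $\pi_{j_1},\ldots,\pi_{j_r}$ has weight $\sum_a(j_a-1)$. When $\pi=\pi_2$, the glued tensor is already invariant and we may omit $\frac1r\Cyc$; in particular, $\mu(\omega_2,\pi_2)=\pi_2\omega_2\pi_2$.

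For arbitrary elements $\omega\in V_C^0$, $\pi\in P_C^0$ and $h\in P_C^{-1}$, we now set
\[
\delta_\pi:=\delta+[\pi,-],\qquad
\kappa:=\delta\pi+\half[\pi,\pi],\qquad
e:=\mu(\omega,\pi)-\sigma\pi-\delta_\pi h .
\]

\begin{lemma}\label{bianchilemma}
We have $\delta_\pi\kappa=0$ and $\delta_\pi\sigma\pi=\sigma\kappa$, and for all $\alpha\in V_C$,
\begin{equation}\label{chaineq}
\delta_\pi\mu(\alpha,\pi)=\mu(D\alpha,\pi)+\nu(\alpha,\pi,\kappa).
\end{equation}
Hence if $D\omega=0$, then
\begin{equation}\label{bianchieq}
\delta_\pi e=\nu(\omega,\pi,\kappa)-\sigma\kappa-[\kappa,h].
\end{equation}
\end{lemma}
\begin{proof}
The first two identities follow from (S1), as does $\delta_\pi^2=[\kappa,-]$. By (S2), the map $(\delta+\pi\cdot)\circ\mu_\pi-\mu_\pi\circ D$ is a derivation along $\mu_\pi$. It kills $f\in A$, and sends $df$ to
\[
\delta(\pi\cdot f)+\pi\cdot(\pi\cdot f)+\pi\cdot\delta f=\kappa\cdot f,
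\]
so it equals $\nu_{\pi,\kappa}$. Taking traces gives \eqref{chaineq}, by (S3). Applying $\delta_\pi$ to each of the three terms of $e$ now gives \eqref{bianchieq}.
\end{proof}

\begin{definition}\label{spacedef}
Define three simplicial sets by taking their $k$-simplices to be as follows, for $C=\Omega(\Delta^k)$:
\begin{align*}
\PreBiSp(A,n)_k&:=\{\omega\in V_C^0 : D\omega=0\},\\
\DP(A,n)_k&:=\{\pi\in P_C^0 : \kappa=0\},\\
\DComp(A,n)_k&:=\{(\omega,\pi,h)\in V_C^0\by P_C^0\by P_C^{-1} : D\omega=0,\ \kappa=0,\ e=0\}.
\end{align*}
We append $/F^3$ for the versions in which all terms of weight at least $3$ are discarded. Thus a simplex of $\DComp(A,n)/F^3$ consists of $\delta$-cocycles $\omega_2,\pi_2$ and an element $h_2$ with
\begin{equation}\label{quadeq}
\pi_2\omega_2\pi_2-\pi_2=\delta h_2 .
\end{equation}
\end{definition}

Since $\ten_\Q$ preserves finite limits, maps from a finite simplicial set $K$ to these spaces are described by the same equations with $C=\Omega(K)$.

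The first two spaces are exactly those of \cite{NCpoisson}, where the space of compatible pairs is defined as a homotopy vanishing locus. The next lemma says that our third space is a model for that locus.

\begin{lemma}\label{modellemma}
Let $Z=\PreBiSp(A,n)\by\DP(A,n)$, and let $T\to Z$ have simplices $(\omega,\pi,b)$, with $b\in P^0_C$ and $\delta_\pi b=0$. Then $\DComp(A,n)$ is the homotopy fibre product over $T$ of the section $\mu(\omega,\pi)-\sigma\pi$ and the zero section.
\end{lemma}
\begin{proof}
Let $Z'\to Z$ have simplices $(\omega,\pi,h)$ with $h\in P_C^{-1}$ arbitrary. This is a trivial fibration, because forms extend from $\partial\Delta^k$ to $\Delta^k$. The zero section thus factors as a weak equivalence $Z\to Z'$ followed by $\delta_\pi\co Z'\to T$. The latter is a Kan fibration, because $(P_J,\delta_\pi)$ is acyclic when $J$ is the ideal of a horn, its graded pieces being $P_p\ten J$. Its pullback along the first section is $\DComp(A,n)$.
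\end{proof}

\subsection{Non-degeneracy}

For any bimodule $N$ we have $N\ten_E\{A^{\ten2}\}=N$. Gluing with cocycles $\omega\in V_2^0$ and $\pi\in P_2^0$ therefore gives chain maps
\[
\omega_N\co\HHom_E(M,N)\to N\ten_EM\ten\ell,\qquad
\pi_N\co N\ten_EM\ten\ell\to\HHom_E(M,N),
\]
natural in $N$. For $N=E$ these are the contraction maps $\omega^\sharp$ and $\pi^\flat$ of \cite{NCpoisson}.

\begin{definition}
The cocycle $\omega$ (resp.\ $\pi$) is \emph{non-degenerate} if $\omega_E$ (resp.\ $\pi_E$) is a quasi-isomorphism. The subspace $\BiSp(A,n)\subset\PreBiSp(A,n)$ consists of simplices with $\omega_2$ non-degenerate at every vertex. The subspaces $\DP(A,n)^{\nondeg}$ and $\DComp(A,n)^{\nondeg}$ are defined by the same condition on $\pi_2$, and likewise modulo $F^3$.
\end{definition}

\begin{definition}
Cocycles $\omega\in V_2\ten C$ and $\pi\in P_2\ten C$ of degree $0$ are \emph{inverse} if $[\omega\pi]=1$ in $\H^0\cE_C$.
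\end{definition}

Transposing then gives $[\pi\omega]=1$, so each of the classes $[\omega],[\pi]$ determines the other. The following lemma is the only place where we use the hypotheses on $A$.

\begin{lemma}\label{invlemma}
A cocycle in $V_2^0$ or $P_2^0$ is non-degenerate if and only if it has an inverse.
\end{lemma}
\begin{proof}
If $\omega$ and $\pi$ are inverse, then $\omega_N$ and $\pi_N$ are homotopy inverse for every $N$.

For the converse, note that since $M$ is cofibrant and perfect, $\HHom_E(M,-)$ and $-\ten_EM$ define exact functors on the derived category of $E$ which preserve direct sums. As $E$ generates that category, non-degeneracy of $\omega$ (resp.\ $\pi$) makes $\omega_N$ (resp.\ $\pi_N$) a quasi-isomorphism for every bimodule $N$.

Now let $N$ be an $E\ten E$-module, and define $\cW(N)$, $\cE(N)$ and $\cB(N)$ by putting $N$ in place of $\{A^{\ten2}\}$ in Definition \ref{tensordef}. The maps
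\begin{equation}\label{multeq}
\cB(N)\to\cE(N),\ \ x\mapsto\omega x
\qquad\text{and}\qquad
\cW(N)\to\cE(N),\ \ x\mapsto x\pi
\end{equation}
are $\HHom_E(M\ten\ell,\omega_N)$ and $\pi_{N\ten_EM}$. Each is thus a quasi-isomorphism when the cocycle defining it is non-degenerate.

Taking $N=\{A^{\ten2}\}$ and $\omega$ non-degenerate, we obtain a cocycle $x\in\cB^0$ with $[\omega x]=1$. Then $[x^t\omega]=1$, so $[x^t]=[x^t\omega x]=[x]$, and $\half(x+x^t)\in P_2^0$ is an inverse of $\omega$. The argument for $\pi$ is the same.
\end{proof}

\begin{corollary}\label{invcor}
Let $C=\Omega(K)$, for $K$ finite. A cocycle of degree $0$ in $V_2\ten C$ or $P_2\ten C$ has an inverse if it is non-degenerate at every vertex. For any map $K\to\DComp(A,n)^{\nondeg}/F^3$, the cocycles $\omega_2$ and $\pi_2$ are inverse.
\end{corollary}
\begin{proof}
We have $\H^*\cE_C=\H^*\cE\ten\H^*(K,\Q)$, and similarly for $\cW$ and $\cB$. By Lemma \ref{invlemma}, our class is invertible modulo the nilpotent ideal $\H^{>0}(K,\Q)$. It is therefore invertible, and we symmetrise the inverse as before. For the second statement, cancel $[\pi_2]$ from \eqref{quadeq}.
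\end{proof}

In particular, forgetting $(\pi,h)$ maps $\DComp(A,n)^{\nondeg}$ to $\BiSp(A,n)$.

\begin{definition}
For $\theta\in\cE_C$, let $\Lambda_\theta$ be the weight-preserving operator on $P_C$ which glues $\theta$ into each input of a polyvector in turn and sums the results.
\end{definition}

\begin{lemma}\label{Slemma}
Suppose that $\omega_2$ and $\pi_2$ are inverse, with $\omega_2\pi_2=1+\delta s$, and set $S:=\Lambda_s$. Then
\[
\nu(\omega_2,\pi_2,b)-\sigma b=b+\delta Sb+S\delta b\qquad\text{for all } b\in P_C .
\]
\end{lemma}
\begin{proof}
Differentiating \eqref{glueeq} for $r=2$ gives two equal terms, whose sum $\nu(\omega_2,\pi_2,b)$ is $\Cyc$ applied to $b$ with $\omega_2\pi_2$ glued into one input. As $b$ is invariant, this is $\Lambda_{\omega_2\pi_2}b$. Now $\Lambda_1$ is multiplication by $p$ in weight $p$, so $\Lambda_1-\sigma=1$. Finally, $\Lambda_{\delta s}=\delta S+S\delta$ because gluing is a chain map.
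\end{proof}

\section{The comparison on derived NC affines}\label{compsn}

\subsection{The higher terms}

We write $x=x_2+x_+$ for the decomposition of an element of $V_C$ or $P_C$ with $x_2$ of weight $2$ and $x_+\in F^3$.

\begin{proposition}\label{recprop}
Fix $\omega\in V_C^0$ with $D\omega=0$, a cocycle $\pi_2$ with $\omega_2\pi_2=1+\delta s$, and an element $h_2$ satisfying \eqref{quadeq}. Let $S=\Lambda_s$. Then
\[
(\pi,h)\mapsto u:=h_+-S\pi_+
\]
is a bijection from the set of solutions of $\kappa=0$, $e=0$ with leading terms $(\pi_2,h_2)$ to the vector space $F^3P_C^{-1}$.
\end{proposition}
\begin{proof}
We first show that the equation $e=S\kappa$ forces $\kappa=0$, and hence $e=0$. If not, let $\kappa_p$ be the non-zero component of $\kappa$ of least weight. Since $\delta_\pi\kappa=0$, we have $\delta\kappa_p=0$. By Lemma \ref{Slemma}, the weight $p$ part of \eqref{bianchieq} then reads
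\[
\delta S\kappa_p=\nu(\omega_2,\pi_2,\kappa_p)-\sigma\kappa_p=\kappa_p+\delta S\kappa_p,
\]
so $\kappa_p=0$, a contradiction.

It remains to solve $e=S\kappa$. As $\mu(\omega_2,-)$ is quadratic, we have
\[
\mu(\omega,\pi)=\pi_2\omega_2\pi_2+\nu(\omega_2,\pi_2,\pi_+)+\mu(\omega_2,\pi_+)+\mu(\omega_+,\pi).
\]
Equation \eqref{quadeq} and Lemma \ref{Slemma} therefore give
\begin{align*}
e&=\pi_++\delta S\pi_++S\delta\pi_++\mu(\omega_2,\pi_+)+\mu(\omega_+,\pi)-\delta h_+-[\pi,h],\\
S\kappa&=S\delta\pi_++\half S[\pi,\pi].
\end{align*}
On substituting $h_+=u+S\pi_+$, the equation $e=S\kappa$ becomes
\begin{equation}\label{receq}
\pi_+=\delta u+\half S[\pi,\pi]+[\pi,\,h_2+u+S\pi_+]-\mu(\omega_2,\pi_+)-\mu(\omega_+,\pi).
\end{equation}
By (S1) and \eqref{glueeq}, every term on the right which involves $\pi_j$ has weight greater than $j$. For each $u$, equation \eqref{receq} is thus a recursive definition of $\pi_3,\pi_4,\ldots$, and has exactly one solution.
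\end{proof}

\begin{example}
Lemma \ref{Slemma} with $b=\pi_2$ shows that $h_2=\half S\pi_2$ always satisfies \eqref{quadeq}. Taking $u=0$, we obtain a compatible double Poisson structure determined by $(\omega,\pi_2,s)$, with
\[
\pi_3=\half S[\pi_2,\pi_2]+\half[\pi_2,S\pi_2]-\mu(\omega_3,\pi_2).
\]
If $s=0$ and $\omega=\omega_2$, then \eqref{receq} gives $\pi_+=0$. This recovers the fact from \cite[Appendix A]{VdB} that the strict inverse of a closed $2$-form satisfies the double Jacobi identity.
\end{example}

\begin{corollary}\label{highercor}
The map
\[
\DComp(A,n)^{\nondeg}\to(\DComp(A,n)^{\nondeg}/F^3)\by_{\BiSp(A,n)/F^3}\BiSp(A,n)
\]
is a trivial Kan fibration.
\end{corollary}
\begin{proof}
Given a $k$-simplex $(\omega,\pi_2,h_2)$ of the target, Corollary \ref{invcor} provides an element $s$ over $\Omega(\Delta^k)$ with $\omega_2\pi_2=1+\delta s$. Apply Proposition \ref{recprop} to $s$ and to its restriction to $\partial\Delta^k$. This identifies restriction of lifts with the map $F^3P^{-1}_{\Omega(\Delta^k)}\to F^3P^{-1}_{\Omega(\partial\Delta^k)}$, which is surjective.
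\end{proof}

\subsection{The quadratic terms}

\begin{proposition}\label{quadprop}
The map $\DComp(A,n)^{\nondeg}/F^3\to\BiSp(A,n)/F^3$ is a trivial Kan fibration.
\end{proposition}
\begin{proof}
We omit the subscripts $2$. Take a $k$-simplex $\omega$ of the target and a lift $(\pi',h')$ over $\partial\Delta^k$, and let $J\subset\Omega(\Delta^k)$ be the ideal of the boundary. By Corollary \ref{invcor}, $\omega$ has an inverse $\pi$ over $\Delta^k$, whose restriction to $\partial\Delta^k$ is cohomologous to $\pi'$. After changing $\pi$ by a coboundary, we may assume that it extends $\pi'$. Choose any extension $h$ of $h'$. The error
\[
e=\pi\omega\pi-\pi-\delta h
\]
is then a cocycle in $P_2\ten J$. It suffices to make the error exact in this complex, since we can then add a primitive to $h$.

For $k=0$ it is already exact, because $J=\Q$ and $[\omega\pi]=1$. For $k>0$, we replace $\pi$ with $\pi-e$. This changes nothing on the boundary, so it preserves non-degeneracy. With $S$ as in Lemma \ref{Slemma}, the new error is
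\[
e-\bigl(\nu(\omega,\pi,e)-e\bigr)+e\omega e=-\delta Se+e\omega e .
\]
The first term is exact in $P_2\ten J$. So is the second, by the K\"unneth formula over $\Q$: the product on $\H^*J$ is zero, as $\H^*J$ is concentrated in degree $k>0$.
\end{proof}

\subsection{The equivalence}

\begin{theorem}\label{affthm}
The projections
\[
\BiSp(A,n)\leftarrow\DComp(A,n)^{\nondeg}\to\DP(A,n)^{\nondeg}
\]
are trivial Kan fibrations.
\end{theorem}
\begin{proof}
The left-hand map is the map of Corollary \ref{highercor} followed by a pullback of the map of Proposition \ref{quadprop}.

For the right-hand map, take a $k$-simplex $\pi$ of $\DP(A,n)^{\nondeg}$, and let $J\subset\Omega(\Delta^k)$ be the ideal of the boundary. By Lemma \ref{bianchilemma}, the operator
\[
\mathsf{d}(\omega,h):=(D\omega,\ \mu(\omega,\pi)-\delta_\pi h)
\]
squares to zero and kills $(0,\sigma\pi)$. Lifts of $\pi$ are the solutions of $\mathsf{d}(\omega,h)=(0,\sigma\pi)$. If we extend a solution on $\partial\Delta^k$ arbitrarily to $\Delta^k$, the error is a cocycle in $(V_J\oplus P_J[-1],\mathsf{d})$, so it suffices to show that this complex is acyclic.

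Its graded pieces are the cocones of the maps $\mu(-,\pi_2)\co V_p\ten J\to P_p\ten J$, which glue $\pi_2$ to every output. Since $\pi_2$ has an inverse by Corollary \ref{invcor}, gluing it to one output is a homotopy equivalence between complexes of tensors with coefficients in $J$. Doing this $p$ times and taking invariants under rotation shows that $\mu(-,\pi_2)$ is a quasi-isomorphism.
\end{proof}

\section{The comparison on derived NC prestacks}\label{stacksn}

\subsection{Stacky DGAAs}

A stacky DGAA is an associative $R$-algebra $A=(A^0\xrightarrow{\partial}A^1\xrightarrow{\partial}\cdots)$ in double complexes. In this section, superscripts on double complexes refer to this extra grading, which we call the \emph{stacky degree}. The relevant weak equivalences are the levelwise quasi-isomorphisms, meaning maps which are quasi-isomorphisms in each stacky degree.

For a double complex $X$, the subcomplex $\hatTot X$ of the product total complex consists of series whose stacky degrees are bounded below. It is a union of complete filtered complexes $\prod_{r\ge r_0}X^r$, so the exact functor $\hatTot$ sends levelwise quasi-isomorphisms to quasi-isomorphisms. We write $\cHom$ for the double complex of homomorphisms, and set $\hatHom:=\hatTot\cHom$.

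Now let $A$ be a stacky DGAA which is cofibrant in the model structure of \cite[\S3]{NCstacks}. Define $E$, $M$ and $\ell$ as before, with shifts leaving stacky degrees unchanged, and set $\bar M:=M\ten_EE^0$. As in \cite[\S\S1.4.1 and 2.3.1]{NCpoisson}, perfectness is replaced by the following condition.
\begin{enumerate}
\item[(P)] For some $q\ge0$, the complexes $\bar M^i$ are acyclic for all $i>q$, and the $E^0$-module $L:=\Tot(\bar M/\bar M^{>q})$ is perfect.
\end{enumerate}

Forms and polyvectors on $A$ are defined by using $\hatHom$ in place of $\HHom$ and applying $\hatTot$ to tensor products, with $\delta$ now the total differential. We define tensors in the same way. A cocycle $\omega$ (resp.\ $\pi$) is called non-degenerate if $\omega_{E^0}$ (resp.\ $\pi_{E^0}$) is a quasi-isomorphism.

Multilinear operations, and identities between them, extend termwise to series bounded below. Hence everything in \S\S\ref{setupsn}--\ref{compsn} applies unchanged, apart from the proof of Lemma \ref{invlemma}. We supply this by filtering by stacky degree, a method also used in \cite[\S1.5.1]{NCpoisson}.

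\begin{lemma}\label{stackylemma}
Lemma \ref{invlemma} holds for cofibrant stacky DGAAs satisfying \textup{(P)}.
\end{lemma}
\begin{proof}
The first and last paragraphs of the earlier proof still apply. Given a non-degenerate cocycle, we thus need only show that the cone $Q(N)$ of the corresponding map in \eqref{multeq} is acyclic for every $E\ten E$-module $N$ in non-negative stacky degrees.

On forgetting $\partial$, the algebra $A$ is a retract of one built by successively adjoining free generators, so the same is true of the $E$-module $M$. It follows that $Q$ is an exact functor, and that each $\bar M^i$ is a cofibrant $E^0$-module. Hence $L$ is cofibrant, and $\bar M^i$ is contractible for $i>q$.

Suppose first that $N$ lies in a single stacky degree. Both copies of $E$ then act through $E^0$, so we may replace $(A,M)$ with $(A^0,\bar M)$. The double complex $\cHom_{E^0}(\bar M^{>q},\bar M^{>q})$ is levelwise acyclic, so $\bar M^{>q}$ is contractible in the dg category with morphisms $\hatHom_{E^0}$. As $\bar M^{>q}$ is a bigraded summand of $\bar M$, the projection $\bar M\to L$ is a homotopy equivalence in that category. Tensors are dg functorial in each leg for such morphisms, so we may transport our cocycle and replace $\bar M$ with $L$. The proof of Lemma \ref{invlemma}, applied to the cofibrant perfect $A^0$-bimodule $L$, now shows that $Q(N)$ is acyclic.

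For general $N$, the maps $Q(N^{\ge i+1})\to Q(N^{\ge i})$ are therefore quasi-isomorphisms, giving $Q(N)\simeq\holim_iQ(N^{\ge i})$. Write $\hatTot X_i$ for any one of $\cW(N^{\ge i})$, $\cE(N^{\ge i})$ and $\cB(N^{\ge i})$. It remains to show that $\holim_i\hatTot X_i\simeq0$.

We claim that $X_i^r$ is acyclic for $r<i-2q$. For $\cW$ it is zero. In the other two cases, $X_i$ is a shift of $\cHom_{E'}(M',N')$, where $(E',M')$ is $(E,M)$ or $(E\ten E,M\ten M)$, and $N'$ lies in stacky degrees at least $i$. Filtering $N'$ by stacky degree gives a complete filtration of $X_i^r$ with graded pieces
\[
\HHom_{(E')^0}\bigl((\bar M')^{j-r},(N')^j\bigr),\qquad j\ge i,
\]
where $\bar M'$ is $\bar M$ or $\bar M\ten\bar M$. Since $j-r>2q$, the module $(\bar M')^{j-r}$ is contractible, which proves the claim.

The tower $\hatTot X_i$ is thus quasi-isomorphic to its subtower $Y_i:=\hatTot X_i^{\ge i-2q}$. If $t$ denotes the transition maps, then $\holim_iY_i$ is the cocone of $1-t$ acting on $\prod_iY_i$. This map has inverse $\sum_{m\ge0}t^m$, the sum being finite in each stacky degree of each factor. The homotopy limit is therefore acyclic.
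\end{proof}

\begin{corollary}\label{stackycor}
Theorem \ref{affthm} holds for cofibrant stacky DGAAs satisfying \textup{(P)}. \qed
\end{corollary}

\subsection{Derived NC prestacks}

Let $F$ be a homogeneous derived NC prestack with perfect cotangent complexes $L_F$, and let $D_*F$ be its extension to stacky DGAAs from \cite[\S3]{NCstacks}. For $A$ cofibrant, a point $x\in D_*F(A)$ is called \emph{rigid} if, for some $q$, the complexes $\bar M^i$ are acyclic for $i>q$ and the natural map
\[
L_F(A^0,x)[-1]\to\Tot(\bar M/\bar M^{>q})
\]
is a quasi-isomorphism.

Let $G$ be any of $\BiSp(-,n)$, $\DComp(-,n)^{\nondeg}$ and $\DP(-,n)^{\nondeg}$. In \cite[\S\S1.4.2, 2.3.3 and 2.3.4]{NCpoisson}, these are regarded as $\infty$-functors on stacky DGAAs and homotopy \'etale morphisms, with the two projections as natural transformations. The space $G(F)$ is then defined as the space of maps to $G$ from the functor $(D_*F)_{\rig}$ of rigid points. Equivalently,
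\[
G(F)=\holim_{(A,x)}G(A),
\]
the limit being taken over the $\infty$-category of rigid points.

\begin{theorem}[Pridham]\label{mainthm}
If $F$ is a homogeneous derived NC prestack over $R$ whose cotangent complex at every point is perfect, then the natural projections
\[
\BiSp(F,n)\leftarrow\DComp(F,n)^{\nondeg}\to\DP(F,n)^{\nondeg}
\]
are weak equivalences.
\end{theorem}
\begin{proof}
Every rigid point is equivalent to one with $A$ cofibrant, and $A$ then satisfies (P) because $L_F(A^0,x)$ is perfect. By Corollary \ref{stackycor} and Lemma \ref{modellemma}, both projections are weak equivalences at every rigid point. They therefore induce weak equivalences on homotopy limits.
\end{proof}

\end{document}
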